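# On the Computational Power of Kolakoski Words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every tuple of at least two distinct positive integers determines a *Kolakoski word*: the infinite word whose runs cycle through these integers and which equals its own sequence of run lengths. For the tuple $(1,2)$ it is a long-standing problem whether this word is morphic, and whether its letters are equally frequent. We prove that both questions are undecidable for general tuples, even when the number of letters is fixed.

More precisely, we construct an arithmetic progression of $r$-tuples $\alpha_1,\alpha_2,\dots$ and a non-computable set $U$ with the following properties. For $n\in U$, the Kolakoski word of $\alpha_n$ is morphic and each letter has frequency $1/r$. For $n\notin U$, it is not morphic and some letter has no frequency. We also construct a single Kolakoski word from which every computable word can be obtained by a finite state transducer. Its set of factors is not computable. Both results come from a simulation of Fractran programs by run-length decoding.

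## 0 Introduction

Words that describe their own run lengths are easy to define and notoriously hard to analyse. Let $\alpha=(a_0,\dots,a_{r-1})$ be a tuple of $r\ge2$ distinct positive integers, with indices read modulo $r$. The *Kolakoski word* $K=K_\alpha$ is the solution of
$$K=a_0^{K(0)}\,a_1^{K(1)}\,a_2^{K(2)}\cdots .$$
For example,
$$
\begin{aligned}
K_{(1,2)}&=1\;22\;11\;2\;1\;22\;1\;22\;11\;2\;11\;22\cdots,\\
K_{(1,2,3)}&=1\;22\;33\;111\;222\;3\;1\;2\;33\;11\;22\;333\cdots .
\end{aligned}
$$
The first is the classical word of Oldenburger [18] and Kolakoski [15]. For larger alphabets see [2, 13].

Two questions about $K_{(1,2)}$ have been open for decades. Keane [14] asked whether its letter frequencies exist and equal $1/2$. Computation bounds the asymptotic deviation from $1/2$ by $0.00008$ [17]. The second question is whether the word is morphic. It is known not to be purely morphic [7].

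Some other tuples are understood. For two letters of equal parity the Kolakoski word is morphic and has letter frequencies, by work of Dekking [8] and Sing [19]. Huang [13] found substitutions for $r$ letters that are congruent modulo $r$, provided that $r$ is even or divides the letters. For two letters of different parity the word is conjectured to be non-morphic and to have letter frequencies; see Cassaigne and Henry [3] for a recent account. We know of no tuple for which non-morphicity had been proved. One might expect from these results that congruences between the letters settle both questions in general.

The word $K_\alpha$ is generated by applying the morphisms $h_i(x)=a_i^{\,x}$ in periodic alternation, so it is a PD0L word. Endrullis and Hendriks [11] showed that PD0L words can embed every computable word, and deduced that basic questions about them are undecidable. Their proof writes a program into the morphisms. A Kolakoski word leaves no such freedom. The image of a letter is a single run, its length depends only on the letter, and its content depends only on the position.

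We show that universal computation is nevertheless possible. Our main results are the following.

**I.** *There is a Kolakoski word from which every computable infinite word can be obtained by a finite state transducer (Theorem 4.2).*

**II.** *There are $r\ge2$, vectors $\beta,\gamma\in\mathbb Z^r$, and a computably enumerable, non-computable set $U$, such that for every $n\ge1$ the tuple $\alpha_n=\beta+n\gamma$ consists of distinct positive integers, and (Theorem 5.4):*

- *if $n\in U$, then $K_{\alpha_n}$ is morphic, and each letter occurs $X/r+O(1)$ times in its prefix of length $X$;*
- *if $n\notin U$, then $K_{\alpha_n}$ is not morphic, and some letter has no frequency.*

These have several consequences.

1. There are Kolakoski words that are not morphic, and Kolakoski words without letter frequencies.
2. For some fixed $r$, it is undecidable whether the Kolakoski word of an $r$-tuple is morphic, whether it has letter frequencies, and whether these all equal $1/r$ (Corollary 5.5). In particular, no finite list of congruences characterizes any of these properties.
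3. There is a Kolakoski word whose set of factors and whose first-order theory are undecidable (Theorem 4.3).

These results do for the Kolakoski problems what Conway's theorem [5] does for the $3x+1$ problem. As in that case, the original instance remains open: we prove nothing new about $K_{(1,2)}$.

From [11] we take the use of Fractran, and the idea of dividing a unary number by reading positions modulo a period. Our table lookup resembles Cook's simulation of tag systems by cyclic tag systems [4]. The kinship of cyclic tag systems with $K_{(1,2)}$ is noted in [20, p. 895]. The new difficulty is that a Kolakoski word keeps copying the *whole* program to places where it must not be executed. These copies have to be made harmless and, for II, exactly balanced.

Section 1 fixes notation. Section 2 translates Fractran programs into an intermediate model, which we call delay systems. Section 3 encodes delay systems as Kolakoski words. We prove I in Section 4 and II in Section 5.

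## 1 Kolakoski Words

Positions in words are counted from $0$. A word is *morphic* if it is the letter-to-letter image of an infinite word generated by iterating a morphism. The *frequency* of a letter is the limit, if it exists, of its proportion in the prefixes. A *finite state transducer* reads a word deterministically and emits a finite, possibly empty, word for each letter. Such transducers are closed under composition. We use two standard facts.

**Proposition 1.1.**

(a) *A morphic word has $O(k^2)$ factors of length $k$* [10].

(b) *The image of a morphic word under a finite state transducer is finite or morphic* ([9]; see also [1, Corollary 7.7.5 and Theorem 7.9.1]).

**Definition 1.2.** Let $K=K_\alpha$, and put
$$\varphi(m)=K(0)+\dots+K(m-1).$$
*Run $m$* is the interval $[\varphi(m),\varphi(m+1))$. It has length $K(m)$ and is filled with the letter $a_m$. If $v$ lies in run $m$, we call $m=\pi(v)$ the *parent* of $v$.

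For an interval $J=[m,m')$ we write $\varphi(J)=[\varphi(m),\varphi(m'))$. The *levels* of $K$ are $I_0=[1,\varphi(1))$ and $I_{k+1}=\varphi(I_k)$.

All our letters will be at least $2$. Then $\pi(v)<v$ for $v\ge1$, and the levels partition the positive integers. Summing the letters of $K$ run by run gives
$$\varphi^2(m)=\sum_{i<m}a_iK(i),\tag{1}$$
$$\varphi(v)=\varphi^2(m)+a_m\,(v-\varphi(m))\qquad\text{for $v$ in run $m$.}\tag{2}$$

## 2 From Fractran to Delay Systems

We use Fractran programs with several lines [6].

**Definition 2.1.** A *program* has finitely many states, one of them initial. Each state has a finite list of positive fractions, and each fraction in a list has a successor state. In configuration $(q,N)$, with $N\ge1$, the program takes the first fraction $f$ in the list of $q$ for which $Nf$ is an integer. It moves to $(q',Nf)$, where $q'$ is the successor of $f$. If there is no such fraction, it halts. Some states *print* a bit whenever they are visited.

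Every counter machine is such a program. The counters are the exponents in $N$ of finitely many primes, and other prime factors of $N$ play no role. For the counter of a prime $s$, an increment is the list $\frac s1$, and a conditional decrement is the list $\frac1s,\frac11$. Counter machines can simulate Turing machines [16].

In a Kolakoski word, information about a position takes effect only at a later level. The next model reflects this delay.

**Definition 2.2.** A *delay system* consists of

- a finite alphabet $\Gamma$ and a modulus $p\ge2$;
- a *weight* $\omega(b)\in\mathbb Z/p\mathbb Z$ for each $b\in\Gamma$;
- a word $g_c(b)\in\Gamma^*$ for each $b\in\Gamma$ and $c\in\mathbb Z/p\mathbb Z$;
- distinct letters $\mathsf x,\mathsf y\in\Gamma$ of weight $0$, for which $g_c(\mathsf x)$ and $g_c(\mathsf y)$ do not depend on $c$.

On input $N\ge1$ it produces words $G_0,G_1,\dots$, called *generations*. Each letter in them bears a *stamp* in $\mathbb Z/p\mathbb Z$. We put $G_0=\mathsf x^N\mathsf y$, with arbitrary stamps.

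To obtain $G_{k+1}$, replace each letter $b$ of $G_k$ by $g_c(b)$, where $c$ is its stamp. Stamp the new letters with the total weight of the letters preceding this occurrence of $b$ in $G_0G_1\cdots G_k$.

The *trace* is the finite or infinite word $G_0G_1G_2\cdots$. A generation is *flat at height $\eta$* if all its letters have weight $0$ and the earlier generations have total weight $\eta$.

**Definition 2.3.** Let $P$ be a program. Enumerate the occurrences of fractions in its lists as $f_1,\dots,f_s$, and put $f_0=0$. Let $p>\max(s,1)$ be a common multiple of the denominators.

The delay system $\mathcal D_P$ has modulus $p$ and the following letters:

- $\mathsf A_0,\dots,\mathsf A_5$;
- $[q]_0,[q]_1,[q]_2$ for each state $q$;
- $[i,\rho]_3,[i,\rho]_4,[i,\rho]_5$ for $0\le i\le s$ and $0\le\rho<p$.

We take $\mathsf x=\mathsf A_0$, and $\mathsf y=[q]_0$ for the initial state $q$. All weights are $0$, except
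$$\omega(\mathsf A_1)=1,\qquad\omega([i,\rho]_3)=i-\rho,\qquad\omega([i,\rho]_5)=-i .$$
On a letter with subscript $0$, $1$, $3$ or $4$, each $g_c$ just raises the subscript by one. The other rules are, for $0\le c<p$:

- $g_c(\mathsf A_2)=\mathsf A_3$ if $c=p-1$, and it is empty otherwise.
- $g_c(\mathsf A_5)=\mathsf A_0^{\,pf_c}$ if $c\le s$, and it is empty otherwise.
- $g_c([q]_2)=[i,c]_3$, where $f_i$ is the first fraction in the list of $q$ with $cf_i\in\mathbb Z$, and $i=0$ if there is none.
- $g_c([i,\rho]_5)=\mathsf A_0^{\lfloor\rho f_i\rfloor}[q']_0$ if $i\ge1$ and $q'$ is the successor of $f_i$. It is empty if $i=0$.

**Lemma 2.4.** *Run $P$ and $\mathcal D_P$ on the same input. Suppose that $P$ is in configuration $(q,N)$ after $j$ steps. Then $G_{6j}=\mathsf A_0^N[q]_0$, and this generation is flat at height $0$.*

*If $P$ makes a further step, then $G_{6j+4}$ is flat at a non-zero height. Otherwise $G_{6j+6}$ is empty and the trace has total weight $0$.*

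*Proof.* We use induction on $j$. The first assertion is clear for $j=0$; assume it for $j$. Write $N=Qp+\rho$ with $0\le\rho<p$. A fraction applies to $N$ if and only if it applies to $\rho$. Let $f_i$ be the fraction chosen by $P$, with $i=0$ if $P$ halts. The next five generations are as follows.

| generation | word | stamps that matter | total weight so far |
|---|---|---|---|
| $6j+1$ | $\mathsf A_1^N[q]_1$ | | $\rho$ |
| $6j+2$ | $\mathsf A_2^N[q]_2$ | $0,1,\dots,N$ modulo $p$ | $\rho$ |
| $6j+3$ | $\mathsf A_3^Q[i,\rho]_3$ | | $i$ |
| $6j+4$ | $\mathsf A_4^Q[i,\rho]_4$ | | $i$ |
| $6j+5$ | $\mathsf A_5^Q[i,\rho]_5$ | all equal to $i$ | $0$ |

If $i=0$, the following generation is empty. If $i\ge1$, it is $\mathsf A_0^{N'}[q']_0$ with $N'=Qpf_i+\rho f_i=Nf_i$. In that case the height $i$ of $G_{6j+4}$ is non-zero, because $i<p$. ∎

## 3 Encoding Delay Systems as Kolakoski Words

Fix a delay system. We first explain the idea of the encoding.

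The tuple $\alpha$ serves as a table, divided into cells. A few of its letters, called *active*, are smaller than a cell. The others, called *null*, are multiples of $r$, so runs of these lengths do not change positions modulo $r$.

A run with active letter and active length lies within one cell modulo $r$. It copies what is written there to the next level. This is one rewriting step of the delay system.

A run with active letter and null length sweeps over the entire table and copies everything. Such runs occur throughout the word. A parity invariant will direct their copies to empty cells. Just once, near the beginning of the word, we let some copies survive. This turns the size of the null letters into the input of the computation.

### The table

Put $d=4p|\Gamma|$. The *symbols* are the letters of $\Gamma$ and four new ones, $\square,\mathsf s_0,\mathsf s_1,\mathsf s_2$. Give the symbols $z$ distinct odd codes $\kappa(z)\in[1,d)$. Define a morphism by
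$$\operatorname{pad}(b)=b\,\square^{4\omega(b)-1}\qquad(b\in\Gamma),$$
where $\omega(b)$ is represented in $\{1,\dots,p\}$.

There are $d^2$ *cells*, numbered modulo $d^2$. For $0\le k<d$ we write $\langle c,k\rangle=(dc+k)\bmod d^2$. The coordinate $c$ is defined modulo $d$, and hence modulo $4p$.

**Definition 3.1.** The following cells have an *inscription*; here $c$ ranges over the odd residues and $b$ over $\Gamma$. All other inscriptions are empty.

| cell | inscription |
|---|---|
| $\langle0,0\rangle$ | $\mathsf s_0\,\square$ |
| $\langle3,0\rangle$ | $\mathsf x\,\square^{d-1}$ |
| $\langle c,\kappa(\mathsf s_0)\rangle$ | $\mathsf s_1\,\square^{d-3}$ |
| $\langle c,\kappa(\mathsf s_1)\rangle$ | $\mathsf s_2\,\square^{d-1}$ |
| $\langle c,\kappa(\mathsf s_2)\rangle$ | $\mathsf y\,\square^{d-1}$ |
| $\langle c,\kappa(b)\rangle$ | $\operatorname{pad}(g_{\lfloor c/4\rfloor}(b))$ |

An *entry* is a pair $(\ell,e)$ of a cell and a natural number. Its *address* is $(3d\ell+e)\bmod d^2$. We create three kinds of entries.

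(i) The *origin* is $(0,0)$.

(ii) If $z$ is the $i$-th symbol ($i\ge1$) in the inscription of $\ell$, there is an entry *carrying* $z$. It is $(\ell,\,id^2+d+\kappa(z))$ if $\ell$ is $\langle0,0\rangle$ or $\langle3,0\rangle$. It is $(\ell,\,id^2+\kappa(z))$ otherwise.

In the first case of (ii), $d$ divides $\ell$. In the second, $\ell$ is odd. So all addresses so far lie in
$$\mathcal A=\{0\}\cup\{\langle c,k\rangle: c,k\text{ odd}\}.$$

(iii) Choose a multiple $t$ of $3d^2$ that exceeds the number of entries so far by at least $2$. Add *spare* entries in cell $\langle0,2\rangle$, with addresses in $\mathcal A$, until each address in $\mathcal A$ belongs to exactly $t$ entries. The $i$-th spare entry has $(i-1)d^2\le e<id^2$, which allows any address. The first two spare entries get address $0$.

Let $E=t|\mathcal A|$ be the number of entries. It is a multiple of $d$. Let $T$ be the greatest length of an inscription. Put
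$$V=1+d^2(E+T+1),\qquad W=3V,\qquad M=dW,\qquad L=MW,$$
$$D=dM,\qquad r=d^2L=dM^2 .$$

We identify cell $\ell$ with the interval $[\ell L,(\ell+1)L)$ of indices in $[0,r)$. We identify the entry $(\ell,e)$ with the index $\ell L+We$. This index lies in cell $\ell$, since $e<V<M$. As $M\equiv3d\pmod{d^2}$, we have
$$\ell L+We=W(\ell M+e),\qquad \ell M+e\equiv\text{address of }(\ell,e)\pmod{d^2}.\tag{3}$$
In particular, two entries are congruent modulo $D=d^2W$ if and only if they have the same address.

### The letters

The *active letters* are the $E$ numbers $M(V\pm d^2i)$ with $1\le i\le E/2$. We assign them bijectively to the entries, so that the two letters with the same $i$ go to entries with the same address. This defines $a_j$ for every entry $j$. Every active letter has the form
$$M\hat a,\qquad\text{with }\ \hat a\equiv1\pmod{d^2}\ \text{ and }\ d^2(T+1)<\hat a<W.\tag{4}$$
The letters of the entries with a given address sum to $tMV$. This is a multiple of $r=3d^2MV$.

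The *null letters* fill the remaining indices. Their precise values are chosen with Section 5 in mind.

**Definition 3.2.** The *waste cells* are the cells $\langle c,k\rangle$ with $c$ even and $k$ odd, and the cells $\langle c,0\rangle$ with $c\equiv1\pmod4$. They contain no entries. A waste cell is *marked* if it has the form $\langle c,0\rangle$ with $c\not\equiv1\pmod{4p}$.

Let $h_1<\dots<h_E$ be the active letters, and put $h_0=0$. We partition $[0,r)$ into *blocks*.

- For each waste cell $\ell$ and $1\le i\le E$, the intersection of $[\ell L+h_{i-1},\,\ell L+h_i)$ with a residue class modulo $D$ is a block.
- What remains of each residue class modulo $D$ is one further block, called *residual*.

The intervals in the first item have length at least $d^2M\ge2D$. The cell $\langle0,4\rangle$ has length at least $2D$, has no entries, and is not a waste cell. So every block contains at least two non-entries. In each block choose one non-entry as its *pivot*, taking it in cell $\langle0,4\rangle$ if the block is residual.

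Define a number $\epsilon_B$ for each block $B$ as follows.

- If $B$ contains the first index of a marked cell, then $\epsilon_B=r$. These blocks all lie in the class $0$ modulo $D$.
- If $B$ is the residual block of the class $0$, then $\epsilon_B$ is $-r$ times the number of marked cells.
- Otherwise $\epsilon_B=0$.

Now let $n\ge1$ and $C=nr^{r+4}$. If $j$ is neither an entry nor a pivot, put $a_j=nr^{j+3}$. Define the letter at the pivot of $B$ by
$$\sum_{j\in B}(a_j-C)=\epsilon_B.\tag{5}$$
We write $\alpha_n=(a_0,\dots,a_{r-1})$.

**Lemma 3.3.** *There are $\beta,\gamma\in\mathbb Z^r$ such that $\alpha_n=\beta+n\gamma$ for all $n\ge1$. The letters of $\alpha_n$ are positive and distinct, and the null letters are multiples of $r$.*

*Proof.* The letter at the pivot of $B$ is
$$n\,(r^{r+4}|B|-P_B)+(\epsilon_B-A_B).$$
Here $A_B$ is the sum of the active letters in $B$, and $P_B$ is the sum of $r^{j+3}$ over the $j\in B$ that are neither entries nor the pivot. So all letters are affine functions of $n$.

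A block contains either no entry or all entries of one address. Hence $r$ divides $A_B$, and so it divides the pivot letter.

We have $0<P_B<r^{r+3}$ and $|\epsilon_B-A_B|\le dr+Lr<r^2$. Since $|B|\ge2$, pivot letters exceed $C$. The other letters are smaller than $C$ and clearly distinct.

Suppose that blocks $B$ and $B'$ have equal pivot letters. The two coefficients of $n$ are multiples of $r^3$, so they must be equal. This forces $P_B=P_{B'}$. Comparing expansions in base $r$ gives $B=B'$. ∎

### The simulation

From now on $K=K_{\alpha_n}$. Positions of $K$ are referred to the table modulo $r$.

A position $m$ with $a_m$ active is a *hit* if $K(m)$ is active, and a *source* if $K(m)$ is null. If $a_m$ is null, run $m$ contains no hits. If $a_m$ is active, the hits in run $m$ are exactly its positions that are entries.

Thus the parent of a hit is a hit or a source. We call the hit *proper* in the first case and *stray* in the second. Let $S(m)$ be the number of hits before position $m$.

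**Lemma 3.4.**

(a) *For all $m$ we have $\varphi^2(m)\equiv M^2S(m)\pmod r$.*

(b) *If $m$ is a source, then $M^2$ divides $\varphi(m)$.*

(c) *If $v$ is a hit, then run $v$ starts at the first index of a cell, stays inside it, and covers all its entries that carry symbols. We call this cell the* target *of $v$.*

(d) *Let $v$ be a hit at the entry $(\ell,e)$, with parent $m$. Modulo $d^2$, the target of $v$ is $dS(m)+e$ if $v$ is proper. It is $dS(m)$ plus the address of $(\ell,e)$ if $v$ is stray.*

*Proof.* (a) In (1), a term with a null factor vanishes modulo $r$. By (4), each hit contributes $M^2$ modulo $dM^2=r$.

(b) By (2) we have $\varphi(m)=\varphi^2(\pi(m))+K(m)\,(m-\varphi(\pi(m)))$. Both terms are multiples of $M^2$.

(c) Let $m=\pi(v)$. All letters are multiples of $M$, and all entries are multiples of $W$. So $W$ divides $v-\varphi(m)$. By (2) and (a), $L=MW$ divides $\varphi(v)$. By (4), the length of run $v$ lies between $Wd^2(T+1)$ and $L$. Entries carrying symbols have $e<d^2(T+1)$, so they are covered.

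(d) Write $a_m=M\hat a$, and note that $M^2=dL$. If $m$ is a hit, then $v-\varphi(m)=We$ by (c). So (2) gives
$$\varphi(v)\equiv L\,(dS(m)+\hat ae)\pmod r .$$
If $m$ is a source, then by (b) the product $a_m\varphi(m)$ is a multiple of $M^3$, hence of $r$. So (2) and (3) give
$$\varphi(v)\equiv L\,\big(dS(m)+\hat a(\ell M+e)\big)\pmod r.$$
The claim follows from $r=d^2L$ and $\hat a\equiv1\pmod{d^2}$. ∎

The next lemma establishes the parity invariant.

**Lemma 3.5.**

(a) *Run $0$ contains three hits. In the run of any other hit, the hits spell the inscription of its target. In the run of a source, the number of hits is a multiple of $d$.*

(b) *$S(m)$ is odd if $m$ is a source, or a proper hit carrying a symbol other than $\square$.*

(c) *A stray hit with parent $m$ has target $\langle S(m),0\rangle$ if its address is $0$. Otherwise its target has the form $\langle\text{even},\text{odd}\rangle$.*

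(d) *A proper hit carrying $z$, with parent $m$, has target $\langle S(m)+1,\kappa(z)\rangle$ if $m$ has target $\langle0,0\rangle$ or $\langle3,0\rangle$. Otherwise it has target $\langle S(m),\kappa(z)\rangle$.*

*Proof.* Part (d) follows directly from Lemma 3.4(d). Run $0$ contains the origin and two more hits. The run of a source $m$ contains $EK(m)/r$ hits.

To finish (a), we must show that no hit $v\ge1$ has target $\langle0,0\rangle$ or $\langle0,2\rangle$. Suppose that $v$ is the least such hit, and let $m=\pi(v)<v$. All inscriptions have even length. So each of the runs $1,\dots,v-1$ contains an even number of hits.

If $m$ is a hit, then $v$ carries a symbol. By (d), its target has an odd second coordinate, a contradiction.

If $m$ is a source, it lies in a run without hits, after run $0$. So $S(m)$ is odd. By Lemma 3.4(d) and the form of $\mathcal A$, the target of $v$ is $\langle\text{odd},0\rangle$ or $\langle\text{even},\text{odd}\rangle$. This is again a contradiction, and (a) is proved.

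Consequently every run other than run $0$ contains an even number of hits. The argument just given now proves (c), and (b) for sources. In an inscription, every symbol other than $\square$ is preceded by an even number of symbols. In run $0$ the origin comes first. This gives the rest of (b). ∎

Call a hit *live* if its target is $\langle c,\kappa(b)\rangle$ with $c$ odd and $b\in\Gamma$. Its *stamp* is $\lfloor c/4\rfloor\bmod p$. By Lemma 3.5(c) and (d), a live hit is proper and carries $b$.

We first describe how the computation starts. Let $u$ be the least positive entry. It is the hit in run $0$ that carries $\mathsf s_0$. Call the sources before run $u$ the *input sources*.

**Lemma 3.6.**

(a) *Input sources $m$ have $S(m)=3$. All other sources have $S(m)\equiv1\pmod4$.*

(b) *There is an integer $\lambda\ge1$, independent of $n$, such that the live hits without a live parent all lie in $I_3$ and spell $\mathsf x^{\lambda n}\mathsf y$.*

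(c) *Every proper hit beyond $I_3$ has a live parent.*

*Proof.* We use Lemma 3.5 throughout. For $i=0,1,2$, a hit with target $\langle\text{odd},\kappa(\mathsf s_i)\rangle$ must be proper and carry $\mathsf s_i$. It follows successively that there is exactly one such hit $u_i$. We have $u_0=u$, and $u_{i+1}$ is the first hit in run $u_i$. Thus $u_i\in I_i$. The first hit in run $u_2$ carries $\mathsf y$, is live, and lies in $I_3$.

Runs $1,\dots,u-1$ contain no hits, and run $u$ contains $d-2$. In every later run the number of hits is a multiple of $4$. This proves (a).

The hits with target $\langle3,0\rangle$ are therefore exactly the hits of address $0$ in the runs of input sources. The input sources lie in $I_1$ before $u_1$, so these hits lie in $I_2$ before $u_2$. The run of such a hit $v$ contains one hit carrying $\mathsf x$. That hit is live if and only if $S(v)$ is even.

We have now listed all hits that are not live and whose target has a non-empty inscription. None lies beyond $I_2$, which proves (c). For (b), it remains to count the live copies of $\mathsf x$.

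The runs $0,\dots,u-1$ all have length $a_0$. So the input sources are the positions in $[a_0,ua_0)$ that are entries. This set does not depend on $n$. It is non-empty, because $(u-1)a_0\ge Wd^2M=r$.

Let $m$ be an input source and $j=\lfloor m/a_0\rfloor$. Cell $\langle0,0\rangle$ has no pivots, so $K(m)=a_j=nr^{j+3}$. Thus run $m$ consists of $nr^{j+2}$ periods of length $r$. It starts at $\varphi(m)\equiv a_0^2\equiv M^2\pmod r$, and $S(\varphi(m))$ is odd.

Since $E$ is even, every period contains the same number $\mu$ of hits $v$ with address $0$ and $S(v)$ even. This number depends neither on $m$ nor on $n$. The first two spare entries are consecutive and have address $0$, so $\mu\ge1$. Summing $\mu nr^{j+2}$ over the input sources gives $\lambda n$, with $\lambda$ as required. ∎

Let $\Omega(m)\in\mathbb Z/p\mathbb Z$ be the total weight of the letters carried by the live hits before $m$.

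**Proposition 3.7.** *Let $G_0,G_1,\dots$ be the generations of the delay system on input $\lambda n$. There are no live hits before $I_3$, and for every $k\geq0$ the live hits in $I_{k+3}$ spell $G_k$. Moreover,*
$$S(m)\equiv1+4\,\Omega(m)\pmod{4p}\tag{6}$$
*whenever $m$ is a live hit, or a source other than an input source.*

*Proof.* Let $m$ be live, with letter $b$ and stamp $c$. The hits in run $m$ spell $\operatorname{pad}(g_c(b))$. Since $S(m)$ is odd, Lemma 3.5(d) shows that the live ones among them spell $g_c(b)$. Their stamp is $\lfloor S(m)/4\rfloor\bmod p$.

Runs $0,\dots,u$ together contain $d+1$ hits, none of them live. Every later run is of one of two kinds.

- It is the run of a live hit. Its hits then form groups, each consisting of a live hit with some letter $b'$ followed by $4\omega(b')-1$ other hits.
- Its number of hits is a multiple of $d$, and at most the first hit is live. If live, that hit carries $\mathsf x$ or $\mathsf y$, which have weight $0$.

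Since $4p$ divides $d$, and sources lie in runs without hits, (6) follows.

By (6), the live hits in the run of a live hit $m$ have stamp $\Omega(m)$. This is the rule of Definition 2.2. Induction on $k$, starting from Lemma 3.6(b), completes the proof. ∎

## 4 Turing Completeness of Kolakoski Words

The simulated computation can be read off with finite memory.

**Lemma 4.1.** *A finite state transducer maps $K_{\alpha_n}$ to the trace of the delay system on input $\lambda n$. If the delay system is $\mathcal D_P$, another one maps $K_{\alpha_n}$ to the word printed by $P$ on input $\lambda n$.*

*Proof.* The transducer remembers the previous letter and the position modulo $r$. It emits $b\in\Gamma$ whenever a run of an active letter starts at the first index of a cell $\langle\text{odd},\kappa(b)\rangle$.

Suppose that this happens for run $m$. By Lemma 3.4(b), $m$ is not a source, so it is a live hit carrying $b$. Conversely, every live hit is detected in this way. By Proposition 3.7, the output is the trace.

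For $\mathcal D_P$, replace each $[q]_0$ by the bit printed in state $q$, if there is one, and erase everything else. Lemma 2.4 gives the second claim. ∎

To obtain one word that works for all computable words, we interleave all computations. The same idea gives the top degree among the computable words in the transducer hierarchy [12].

Fix a computable bijection $(e,s)\mapsto e*s$ from $\mathbb N^2$ to the positive integers. Let $P_{\mathrm{all}}$ be the following counter machine. It first empties its counters. It then simulates all Turing machines in parallel, their output letters being numbered by natural numbers. Whenever machine $e$ outputs the letter $s$, it loads $k=e*s$ into a counter and prints $01^k0$ by counting down. This printing takes $O(k)$ steps, and nothing else is ever printed.

Let $K_{\mathrm{all}}$ be the word $K_{\alpha_1}$ constructed from $\mathcal D_{P_{\mathrm{all}}}$.

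**Theorem 4.2.** *Every computable infinite word over a finite alphabet is the image of $K_{\mathrm{all}}$ under a finite state transducer.*

*Proof.* Let the word be the output of machine $e$. As $s$ ranges over its alphabet, there are only finitely many blocks $01^{e*s}0$. So a transducer can replace each of them by $s$ and erase all other blocks. Compose it with the transducer of Lemma 4.1. ∎

**Theorem 4.3.** *The set of factors of $K_{\mathrm{all}}$ is not computable. Hence the first-order theory of $(\mathbb N,<,K_{\mathrm{all}})$ is undecidable.*

*Proof.* Write $K=K_{\mathrm{all}}$, and suppose that its set of factors is computable. The *$k$-lineage* of a position $v$ is the tuple
$$\big(K(v),K(\pi v),\dots,K(\pi^kv)\big).$$

Let $A$ be the largest letter. The factor of radius $(R+1)A$ centred at $v$ shows the lengths of the run containing $v$ and of $R$ runs on either side. So it determines the factor of radius $R$ centred at $\pi v$.

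By induction there is a computable $R_k$ such that, for $v\ge R_k$, the $k$-lineage of $v$ can be computed from the factor of radius $R_k$ centred at $v$. The positions $v<R_k$ can be treated directly. We can therefore compute, for each $k$, the set of all $k$-lineages.

We claim that $P_{\mathrm{all}}$ visits the states $q_l,q_{l-1},\dots,q_0$ consecutively if and only if some position $v$ has these two properties:

- $K(\pi^iv)$ is active for $0\le i\le6l+2$;
- for $0\le i\le l$, the letter $K(\pi^{6i}v)$ belongs to an entry in a cell $\langle\text{odd},\kappa([q_i]_0)\rangle$.

Assume these properties, and recall that $K(w)=a_{\pi w}$ for all $w$. Then $m_i=\pi^{6i+2}v$ is a hit whose run lies in the stated cell. So $m_i$ is live and carries $[q_i]_0$. As $m_{i+1}=\pi^6m_i$, Proposition 3.7 and Lemma 2.4 show that the states are visited consecutively.

Conversely, suppose that they are. Take the live hit corresponding to the last of these visits. Let $w$ be a hit in its run, and put $v=\varphi(w)$. Then $v$ has both properties.

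So we can decide which finite sequences of states $P_{\mathrm{all}}$ visits. Printing $01^k0$ takes $O(k)$ steps, so we can also decide whether this block is ever printed. That decides whether machine $e$ ever outputs $s$, which is impossible.

Finally, the occurrence of a given factor is expressed by a first-order sentence. ∎

## 5 Morphicity and Letter Frequencies

We return to an arbitrary delay system and to $K=K_{\alpha_n}$. The trace is always taken on input $\lambda n$. Implied constants may depend on $\alpha_n$.

The first lemma extends Dekking's device of annotating letters with the parity of their positions [8].

**Lemma 5.1.** *If the trace is finite, then $K$ is morphic.*

*Proof.* There are finitely many live hits. By Lemma 3.6(c), there are finitely many proper hits. So for some $m_0\ge1$, the number of hits in every run $m\ge m_0$ is a multiple of $d$. By Lemma 3.4(a), the residue
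$$z=\varphi^3(m)\bmod r=M^2S(\varphi(m))\bmod r$$
is the same for all $m\ge m_0$.

Define an infinite word $\sigma$ over a finite alphabet. Let $\sigma(0),\dots,\sigma(m_0-1)$ be distinct fresh letters. For $m\ge m_0$, let
$$\sigma(m)=\big(K(m),\ m\bmod r,\ \varphi(m)\bmod r,\ \varphi^2(m)\bmod r\big).$$
Let $m\ge m_0$ and $v=\varphi(m)+i$ with $0\le i<K(m)$. Then (1) and (2) give
$$K(v)=a_m,\qquad\varphi(v)=\varphi^2(m)+ia_m,\qquad\varphi^2(v)\equiv z+a_m\sum_{j=\varphi(m)}^{v-1}a_j\pmod r.$$
Hence the letter $\sigma(m)$ determines the factor of $\sigma$ on run $m$. For $m<m_0$ this holds trivially.

So $\sigma$ is fixed by the morphism that sends $\sigma(m)$ to this factor. All images have length at least $2$, and the image of $\sigma(0)$ starts with $\sigma(0)$. Thus $\sigma$ is generated by iterating this morphism, and $K$ is a letter-to-letter image of $\sigma$. ∎

We now use the balancing condition (5). For an $r$-th root of unity $\zeta\ne1$, put $\chi(a_j)=\zeta^j$.

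**Lemma 5.2.** *There is a bounded function $R$ such that, uniformly for all intervals $J$,*
$$(\zeta-1)\sum_{w\in\varphi^3(J)}\chi(K(w))=\sum_{m\in J}R(m)+O(1).$$
*It satisfies $R(m)=0$ if $m$ is not a hit, or if the target of $m$ is an unmarked waste cell. If the target of $m$ is marked, then*
$$R(m)=r\,\zeta^{\varphi^2(m)}(\zeta^{a_m}-1).$$

*Proof.* Grouping positions into runs twice shows that the left side equals
$$(\zeta-1)\sum_{w\in\varphi^2(J)}K(w)\,\zeta^w=\sum_{v\in\varphi(J)}a_v\big(\zeta^{\varphi(v+1)}-\zeta^{\varphi(v)}\big).$$
Write $a_v=C+\delta_v$. The contribution of $C$ telescopes and is bounded. By (2), the contribution of the $\delta_v$ with $v$ in run $m$ is
$$R(m)=\zeta^{\varphi^2(m)}(\zeta^{a_m}-1)\sum_{0\le i<K(m)}\delta_{\varphi(m)+i}\,\zeta^{ia_m}.$$
This is bounded, and it vanishes if $a_m$ is null.

Since $M$ divides $a_m$ and $r=DM$, the factor $\zeta^{ia_m}$ depends only on $i$ modulo $D$. So it suffices to sum $\delta$ over each residue class modulo $D$ within run $m$.

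If $m$ is a source, its run consists of whole periods of the table. The $\epsilon_B$ in each class add up to $0$. By (5), all class sums vanish.

Suppose that $m$ is a hit whose target is a waste cell $\ell$. Modulo $r$, its run is $[\ell L,\ell L+h_i)$ for some $i$. This is a union of blocks. By (5), all class sums vanish if $\ell$ is unmarked. If $\ell$ is marked, the class of the first position has sum $r$, and the other sums vanish. ∎

**Lemma 5.3.**

(a) *If the trace is finite and has total weight $0$, then each letter occurs $X/r+O(1)$ times in the prefix of $K$ of length $X$.*

(b) *Suppose that infinitely many generations are flat at height $0$, and infinitely many are flat at a non-zero height. Then some letter has no frequency in $K$.*

*Proof.* Let $m$ be a source other than an input source. By Lemma 3.5(c) and (6), all hits in run $m$ have waste cells as targets. If $\Omega(m)=0$, none of these targets is marked. If $\Omega(m)\ne0$, the hits of address $0$ have marked targets, and run $m$ contains at least one such hit.

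(a) There are finitely many proper hits and finitely many input sources. Also $\Omega(m)=0$ for large $m$. Hence $R(m)=0$ for all but finitely many $m$.

By Lemma 5.2, for every $\zeta\ne1$ the sums $\sum_{w<X}\chi(K(w))$ are bounded as $X$ ranges over the values of $\varphi^3$. These values have bounded gaps, so the sums are bounded for all $X$. Fourier inversion on $\mathbb Z/r\mathbb Z$ gives the claim.

(b) Take $\zeta=\exp(2\pi\mathrm i/(2M))$. As $M$ is even, we have $\zeta^{M^2}=1$, and hence $\zeta^r=1$. By (4), $\zeta^a=-1$ for every active letter $a$. So $R(m)=-2r$ for every hit $m$ with marked target.

For $k\ge3$, let $Z_k$ be the number of stray hits in $I_{k+1}$ with marked target. By Lemma 3.6(c) and Proposition 3.7, there are $O(T^k)$ proper hits in $I_{k+1}$. On the other hand, $|I_{k+4}|\ge M^k$ and $M>T$. So Lemma 5.2 with $J=I_{k+1}$ yields
$$\frac{\zeta-1}{|I_{k+4}|}\sum_{w\in I_{k+4}}\chi(K(w))=-\frac{2rZ_k}{|I_{k+4}|}+o(1).\tag{7}$$

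We next show that $I_k$ contains at least $|I_{k-3}|$ sources. For $m\in I_{k-3}$, put $v=\varphi(m)+1$ and $w=\varphi(v)+1$. Neither is a multiple of $W$, so neither is an entry. Hence run $w$ has the null letter $a_w$ and the null length $K(w)=a_v$. It lies in $I_k$ and contains a multiple of $r$, which is a source. Different $m$ give different sources.

If $G_{k-3}$ is flat at height $\eta$, then $\Omega(m)=\eta$ for all $m\in I_k$. For $\eta=0$ we get $Z_k=0$. For $\eta\ne0$ we get
$$Z_k\ge|I_{k-3}|\ge A^{-7}|I_{k+4}|,$$
where $A$ is the largest letter. Both cases occur infinitely often, so (7) has no limit.

Each level has the form $[X,X')$ with $X'\ge2X$. If all letters had frequencies, the left side of (7) would therefore converge. ∎

We can now prove our second main result.

**Theorem 5.4.** *There are $r\ge2$, vectors $\beta,\gamma\in\mathbb Z^r$, and a computably enumerable, non-computable set $U$ with the following properties. For every $n\ge1$, the tuple $\alpha_n=\beta+n\gamma$ consists of distinct positive integers.*

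(a) *If $n\in U$, then $K_{\alpha_n}$ is morphic, and each letter occurs $X/r+O(1)$ times in its prefix of length $X$.*

(b) *If $n\notin U$, then $K_{\alpha_n}$ is not morphic, and some letter has no frequency.*

*Proof.* Let $P$ be the following counter machine. Its first counter belongs to the prime $2$, so on input $N$ it holds the exponent $e$ of $2$ in $N$. The machine empties its other counters. It then alternates between two tasks:

- simulating one step of Turing machine $e$ on the empty tape;
- printing the next word in a fixed computable enumeration of $\{0,1\}^*$.

It halts when machine $e$ halts.

Apply Section 3 to $\mathcal D_P$. Lemma 3.3 provides $r$, $\beta$ and $\gamma$, and Lemma 3.6 provides $\lambda$. Let $U$ be the set of $n\ge1$ such that $P$ halts on input $\lambda n$.

This set is computably enumerable. If $e_0$ is the exponent of $2$ in $\lambda$, then $2^k\in U$ if and only if machine $e_0+k$ halts. So $U$ is not computable.

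Let $n\in U$. By Lemma 2.4, the trace is finite and has total weight $0$. Lemmas 5.1 and 5.3(a) give (a).

Let $n\notin U$. By Lemmas 2.4 and 5.3(b), some letter has no frequency. By Lemma 4.1, a finite state transducer maps $K_{\alpha_n}$ to an infinite word that has every binary word as a factor. By Proposition 1.1, $K_{\alpha_n}$ is not morphic. ∎

**Corollary 5.5.** *There is an $r$ for which each of the following questions is undecidable, given a tuple $\alpha$ of $r$ distinct positive integers.*

1. *Is $K_\alpha$ morphic?*
2. *Does every letter have a frequency in $K_\alpha$?*
3. *Does every letter have frequency $1/r$ in $K_\alpha$?*

*Proof.* For $\alpha=\alpha_n$, each answer is positive if and only if $n\in U$. ∎

## 6 Discussion

The simulation does not need the letters of the tuple to be distinct. Replace every active letter by $MV$, and the null letters by $r$ at even indices and $2r$ at odd indices. Neighbouring letters still differ. The simulation and Lemma 4.1 then go through, with some positive input in place of $\lambda n$. So Theorem 4.2 also holds for a word over *three* letters that equals its own sequence of run lengths and whose runs follow a periodic pattern.

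The number $r$ in Corollary 5.5 is very large, and we have not tried to reduce it. For $r=2$, the conjectures recalled in the introduction would imply that morphicity is decided by the parity of $a_0+a_1$. It would be interesting to know the least $r$ for which no such criterion exists. Our method needs many letters divisible by $r$ and gives no information on small alphabets. It also leaves open whether recurrence of Kolakoski words is decidable.
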